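\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathfrak G}
\newcommand{\Fr}{\mathfrak F}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{{\mathbb A}^{2,1}}
\newcommand{\rto}{\R^{2,1}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\iso}{\operatorname{Isom}^0(\E)}

\begin{document}

\title{Finite marked isospectrality of affine Lorentzian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
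Charette and Drumm proved that the marked Margulis spectrum determines a
non-radiant affine Lorentzian action of a free product of cyclic groups whose
linear part is discrete, faithful and non-elementary. We show that, for any
group with $n$ generators, the unsigned invariants of $12n-12$ fixed elements
suffice, without discreteness or faithfulness. For a surface whose Fricke space
has dimension $k$, one can use $4k$ simple closed curves, with exactly three
exceptional surfaces. Over a compact region of Fricke space, the least number
of closed curves that suffice is $3k-O(\log k)$, although the space of actions
has dimension $2k$. Finite isospectrality also holds for irreducible
representations of real semisimple groups, which need be neither split nor
self-contragredient.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic isometry $\gamma$ of Minkowski space $\E$ slides one spacelike
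line along itself. The signed distance travelled is the {\em Margulis
invariant} $\alpha(\gamma)$. An elliptic isometry slides a timelike line in
the same way. In both cases, let $Q(\gamma)$ be the Lorentzian square of the
displacement along the line, so that $Q=\alpha^2$ for hyperbolic elements. In
a flat Lorentzian manifold, these numbers measure the closed geodesics.

Put $\iso=\SO(2,1)^0\ltimes\rto$, and write $\LL$ for the linear part. An
{\em isometry} of $\E$ is any element of $\operatorname{O}(2,1)\ltimes\rto$.
An affine action is {\em radiant} if it has a global fixed point. Drumm and
Goldman~\cite{DG} showed that $\alpha$ determines an action whose linear part
is a known Schottky group. Charette and Drumm~\cite{CD} showed that the linear
part can be recovered as well.

\begin{thm}\label{thm:CD}{\em [Strong isospectrality]}~(Charette--Drumm)
Let $\G$ be a free product of finitely many cyclic groups. Let
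$\phi_1,\phi_2:\G\to\iso$ be non-radiant, with discrete, faithful,
non-elementary linear parts. If $\alpha(\phi_1(w))=\alpha(\phi_2(w))$ whenever
both elements are hyperbolic, then $\phi_1$ and $\phi_2$ are conjugate by an
isometry.
\end{thm}

Kim~\cite{K} treated linear parts in $\SO(m+1,m)$. The most general results we
know of are due to Ghosh. In~\cite{Gh1} he proves isospectrality for
irreducible self-contragredient representations of split semisimple groups,
when every nontrivial element is loxodromic. Without self-contragredience, he
assumes that the linear parts, or their Jordan projections, are known.
In~\cite{Gh2} he shows that a ball in the word metric is enough. Its radius
depends only on the ambient group, and comes from the Eskin--Mozes--Oh escape
lemma.

This paper asks how many invariants are needed, and whether simple curves can
supply them. The first answer is that the number is linear in the rank.

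\begin{thm}\label{thm:Main}{\em [Finite isospectrality]}~
Let $\G$ be any group generated by $n\ge2$ elements. There is a set
$W\subset\G$ with $|W|\le 12n-12$ and the following property. Let
$\phi_1,\phi_2:\G\to\iso$ be homomorphisms with non-elementary linear parts,
with $\phi_1$ non-radiant. If
\[
Q(\phi_1(w))=Q(\phi_2(w))
\]
for each $w\in W$ for which both sides are defined, then $\phi_1$ and $\phi_2$
are conjugate by an isometry.

Given finitely many non-elementary homomorphisms $\G\to\SO(2,1)^0$, the
elements of $W$ may be chosen hyperbolic under all of them.
\end{thm}

Applying the last sentence to $\LL\phi_1$ and $\LL\phi_2$ gives
Theorem~\ref{thm:CD}.

Now let $S$ be a compact connected oriented surface of genus $g$ with $r$
boundary components and $\chi(S)<0$. Put
\[
k=6g-6+3r .
\]
An {\em affine deformation} of $S$ is a homomorphism $\pi_1(S)\to\iso$ whose
linear part is the holonomy of some complete hyperbolic structure on the
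interior of $S$. Cusps are allowed. A closed curve is {\em essential} if it is
homotopic neither to a point nor into $\partial S$.

\begin{thm}\label{thm:Simple}{\em [Simple isospectrality]}~
Suppose $(g,r)\ne(0,3),(0,4),(1,2)$. The mapping class group orbit of any
essential simple closed curve contains a set of at most $4k$ curves with the
following property: two affine deformations of $S$, one of them non-radiant,
with the same values of $|\alpha|$ on these curves are conjugate by an
isometry.

Each of the three excluded surfaces has two non-conjugate, non-radiant affine
deformations with the same value of $\alpha$ on every simple closed curve,
boundary curves included.
\end{thm}

For example, $24g-24$ non-separating simple curves suffice on a closed surface.

Let $\Fr\cong\R^k$ be the Fricke space of marked hyperbolic structures on $S$
with geodesic boundary. Up to translation, the non-radiant affine deformations
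with linear part $X\in\Fr$ are the nonzero vectors $v\in T_X\Fr$. For
$K\subset\Fr$, let $N(K)$ be the least number of closed curves whose signed
Margulis invariants define an injective map on $\{(X,v): X\in K,\ v\neq0\}$.
For hyperbolic lengths on a closed surface, one more than the dimension is
enough~\cite{Sc}, so one might expect $N(K)$ to be about $2k$. It is half as
large again.

\begin{thm}\label{thm:Count}{\em [The number of invariants needed]}~
For every $S$ and every compact $K\subset\Fr$ with nonempty interior,
\[
\max\bigl(2k+1,\ 3k-6\lceil\log_2k\rceil\bigr)\ \le\ N(K)\ \le\ 3k-1 .
\]
\end{thm}

The lower bound also applies to the sets in Theorems~\ref{thm:Main}
and~\ref{thm:Simple}. For a free group, $W$ must therefore have at least
$9n-O(\log n)$ elements. We do not determine the best constant, between $3$
and $4$, when $K$ is replaced by all of $\Fr$. Nor do we bound the lengths of
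the words used.

Finally, let $G\subset\operatorname{GL}(V)$ be a noncompact Zariski-connected
semisimple real algebraic group acting irreducibly on $V$. An element of
$G\ltimes V$ with loxodromic linear part has a Margulis--Smilga invariant $M$
in a subspace $V^L\subset V$; see Section~\ref{sec:MS}. Let $f$ be any
nonconstant homogeneous polynomial on $V^L$, for instance one coordinate, and
put $\alpha_f=f\circ M$ and $D=\dim G+\dim V$.

\begin{thm}\label{thm:General}{\em [Higher dimensions]}~
Let $\G$ be generated by $n\geq 2$ elements. There is a set
$W\subset\G\setminus\{1\}$ with $|W|\le2(n-1)D$ and the following property.
Let $\phi_1,\phi_2:\G\to G\ltimes V$ have Zariski dense linear parts, with
$\phi_1$ non-radiant. If, for each $w\in W$, the elements $\phi_1(w)$ and
$\phi_2(w)$ are loxodromic with the same value of $\alpha_f$, then $\phi_1$
and $\phi_2$ are conjugate in $\operatorname{GL}(V)\ltimes V$.

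Given finitely many homomorphisms $\G\to G$ with Zariski dense image, the
elements of $W$ may be chosen loxodromic under all of them.
\end{thm}

Thus splitness and self-contragredience can both be dropped from the
isospectrality theorem of~\cite{Gh1}. Examples are $\SL_3(\R)$ acting on cubic
forms, and the adjoint representation of any noncompact simple group.

The proofs go as follows. Section~\ref{sec:one} reduces
Theorems~\ref{thm:Main}, \ref{thm:Simple} and~\ref{thm:General} to finding one
element that distinguishes finitely many given pairs of actions at once. This
is a dimension count of a familiar kind; compare Sontag~\cite{So}.

Section~\ref{sec:two} finds such an element in the group, using the Zariski
closure of a pair of actions. That idea comes from~\cite{K,Gh1}. Sambarino~\cite{Sa}
has related results on Zariski density and Margulis invariants for reducible
representations.

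Section~\ref{sec:three} finds such an element among simple curves, by
expanding traces along Dehn twists. Expansions of this kind are used for simple
length rigidity in~\cite{BC,BCL}.

Section~\ref{sec:four} proves Theorem~\ref{thm:Count}. A family of curves
determines the deformation exactly when its length functions form a {\em
totally nonparallel immersion} in the sense of Harrison~\cite{Ha}. We borrow the
topological obstruction and the quadratic model for such maps from Harrison and
from Ghomi--Tabachnikov~\cite{GT}. To realize the model by closed curves, we
prove that length functions span a dense subspace of $C^2(K)$.

\section{Preliminaries}

\subsection{The Margulis--Smilga invariant}\label{sec:MS}

Write elements of $G\ltimes V$ as $\gamma=(g,v)$. Let $L\subset G$ be the
centralizer of a maximal split torus, and fix an open Weyl chamber. Let $V^L$
be the space of $L$-fixed vectors, assumed nonzero, and let $\pi:V\to V^L$ be
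the $L$-equivariant projection. We call $g$ and $\gamma$ {\em loxodromic} if
the hyperbolic part of $h^{-1}gh$ lies in the open chamber for some $h\in G$.
Then $h^{-1}gh$ is a semisimple element of $L$ and the coset $hL$ is unique.
Following Smilga~\cite{Sm}, set
\[
M(\gamma)=\pi(h^{-1}v).
\]
The {\em Lorentzian case} is $G=\SO(2,1)$, $V=\rto$ and $f(x)=\B(x,x)$, where
$\B$ is the Lorentzian scalar product. Here $D=6$.

\subsection{A polynomial test}

The function $\alpha_f$ need not be rational, but it is one branch of an
algebraic function. Let $T$ be a maximal torus of the connected group $L_\C$;
it is also maximal in $G_\C$. Let $\delta$ be the polynomial class function on
$G_\C$ that equals $\prod_\chi(1-\chi)$ on $T$, the product being over all
roots. The set $\{\delta\ne0\}$ is the set of regular semisimple elements.
Over it, the map $(hT,t)\mapsto hth^{-1}$ is a finite Galois covering whose
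group is the Weyl group.

If $\delta(g)\neq0$, the {\em branches} of $\gamma=(g,v)$ are the numbers
\[
f(\pi(h^{-1}v)),\qquad hT\in G_\C/T,\quad h^{-1}gh\in T .
\]
They are well defined because $\pi l=\pi$ for $l\in L_\C$. They have the
following properties.
\begin{itemize}
\item For fixed $g$, each branch is a nonconstant homogeneous polynomial in
$v$, of the same degree as $f$.
\item The set of branches is invariant under conjugation in $G\ltimes V$. For
translations this holds because $\pi h^{-1}(1-g)=0$.
\item If $\gamma$ is also loxodromic, then $\alpha_f(\gamma)$ is a branch,
since a semisimple element of $L_\C$ is $L_\C$-conjugate into $T$.
\item In the Lorentzian case every branch equals $Q(\gamma)=\B(v^0,v^0)$, where
$v^0$ is the orthogonal projection of $v$ to the line fixed by $g$. For
$g\in\SO(2,1)^0$, the condition $\delta(g)\ne0$ says that $g$ is hyperbolic or
elliptic.
\end{itemize}

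\begin{lemma}\label{lem:F}
There is a real polynomial $F$ on $(G\ltimes V)^2$ such that
$F(\gamma_1,\gamma_2)\ne0$ if and only if $\delta(g_1)\delta(g_2)\ne0$ and
$\gamma_1,\gamma_2$ have no branch in common.
\end{lemma}

\begin{proof}
Multiply together all differences between a branch of $\gamma_1$ and a branch
of $\gamma_2$. The product is invariant under both Galois groups, so it is a
regular function on $\{\delta(g_1)\delta(g_2)\neq0\}$. After multiplication by
a high power of $\delta(g_1)\delta(g_2)$, it extends to a polynomial vanishing
off this set. Let $F$ be its squared modulus on the real points.
\end{proof}

\begin{defn}
A pair $\phi_1,\phi_2:\G\to G\ltimes V$ is {\em admissible} if both linear
parts are Zariski dense and $\phi_1$ is non-radiant. An element $w\in\G$
{\em separates} the pair if $F(\phi_1(w),\phi_2(w))\ne0$.
\end{defn}

Recall that a subgroup of $\SO(2,1)^0$ is Zariski dense exactly when it is
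non-elementary.

\subsection{Surfaces and traces}\label{sec:traces}

Identify $\rto$ with $\mathfrak{sl}_2(\R)$, with $\B(u,v)=\frac12\tr(uv)$, and
let $\eps^2=0$. The map $(g,v)\mapsto(1+\eps v)g$ identifies $\iso$ with
$\SL_2(\R[\eps])/\{\pm1\}$. An affine deformation of $S$ lifts to
$\SL_2(\R[\eps])$, since its linear part lifts to $\SL_2(\R)$. Write the trace
of a closed curve as
\[
\tau=t+\eps\dot t,\qquad\text{with the sign chosen so that } t\ge2 .
\]
For a fixed linear part, $\dot t$ is linear in the cocycle of translational
parts. Orient $\rto$ suitably. Then a hyperbolic element is conjugate to
$\pm\diag(\Lambda,\Lambda^{-1})$, where $\Lambda=\lambda(1+\eps\alpha)$ and
$\ell=2\log\lambda>0$ is the hyperbolic length. Hence
\begin{equation}\label{eq:alpha}
\alpha=\frac{\dot t}{\sqrt{t^2-4}} .
\end{equation}
For the deformation given by $v\in T_X\Fr$, this reads
$\alpha(\gamma)=\frac12\,d\ell_\gamma(v)$, the formula of
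Goldman--Margulis~\cite{GM}.

We use the following classical facts; see~\cite{Go,L1}. The values of $t$ on
all simple closed curves, boundary curves included, determine the linear part
up to conjugacy. Finitely many length functions embed $\Fr$ smoothly in a
Euclidean space. Every trace is a polynomial in the traces of simple closed
curves, as one sees by resolving double points.

We also need the Fricke relations, in which a letter stands both for a curve
and for its value of $\tau$. In a one-holed torus with boundary $c$, three
simple curves $x,y,z$ meeting pairwise once satisfy
\begin{equation}\label{eq:torus}
c=xyz-x^2-y^2-z^2+2 .
\end{equation}
In a four-holed sphere with boundary $a,b,c,d$, let $x,y,z$ be essential simple
curves meeting pairwise twice, which cut off $\{a,d\}$, $\{a,c\}$, $\{a,b\}$
respectively. Let $z'$ be the other such curve meeting $x$ and $y$ twice. Then
\begin{gather}
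z+z'=xy-(ab+cd),\label{eq:flip}\\
\begin{split}
&x^2+y^2+z^2-xyz+(ad+bc)x+(ac+bd)y+(ab+cd)z\\
&\hspace{4cm}+a^2+b^2+c^2+d^2+abcd=4 .
\end{split}\label{eq:cubic}
\end{gather}
These come from polynomial identities in $\SL_2$, with signs fixed by the real
parts, so they hold over $\R[\eps]$.

\section{Step one: Reduction to finitely many pairs}\label{sec:one}

A choice of $n$ generators places the pairs of homomorphisms in
$(G\ltimes V)^{2n}$. The {\em dimension} of an arbitrary set of pairs will mean
the dimension of its real Zariski closure. Let $\mathcal G$ be the identity
component of the Lie group $(G\ltimes V)^2\times\R_{>0}$. It acts on pairs: the
first two factors conjugate $\phi_1$ and $\phi_2$ separately, and $s>0$
multiplies all translational parts by $s$. The set of pairs separated by a
given $w$ is $\mathcal G$-invariant.

\begin{prop}\label{prop:cut}{\em [Finitely many pairs suffice]}~
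Let $P$ be a nonempty $\mathcal G$-invariant set of admissible pairs, of
dimension at most $d$, and let $\Omega\subset\G$. Suppose that for each finite
subset of $P$, some element of $\Omega$ separates all of its members. Then there
is $W\subset\Omega$ with $|W|\le d-2D$ such that each pair in $P$ is separated
by some element of $W$.
\end{prop}

\begin{proof}
We first check that stabilizers in $\mathcal G$ are finite. Suppose
$(\psi_1,\psi_2,s)$ fixes an admissible pair. The affine map $s\psi_1$ commutes
with $\phi_1(\G)$. So $\LL(\psi_1)$ is central in $G$ and has finite order. If
$s\ne1$, then $s\psi_1$ has a unique fixed point, and $\phi_1$ is radiant.
Hence $s=1$, and $\psi_i$ centralizes $\phi_i(\G)$. These centralizers are
finite, because their linear parts are central and they contain no nonzero
translation. Every nonempty invariant subset of $P$ therefore has dimension at
least $2D+1$.

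Let $Z\subset P$ be nonempty and invariant. Each irreducible component of its
Zariski closure meets $Z$. Pick a point of $Z$ in each component, and pick
$w\in\Omega$ separating all these points. The polynomial
$F(\phi_1(w),\phi_2(w))$ vanishes identically on no component. So the pairs in
$Z$ not separated by $w$ form an invariant set of smaller dimension. Start with
$Z=P$ and repeat. After at most $d-2D$ steps the remaining set has dimension
at most $2D$, so it is empty.
\end{proof}

\section{Step two: The Zariski closure of a pair}\label{sec:two}

For an admissible pair, let $H\subset(G\ltimes V)^2$ be the Zariski closure of
$(\phi_1,\phi_2)(\G)$, and let $H^\circ$ be its Zariski identity component.

\begin{lemma}\label{lem:dichotomy}
Either $\phi_1$ and $\phi_2$ are conjugate in $\operatorname{GL}(V)\ltimes V$,
or $H^\circ$ contains the translations $V\oplus0$.
\end{lemma}

\begin{proof}
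The translations in $H$ form a linear subspace $U\subset V\oplus V$, invariant
under the linear part of $H$. The image of the unipotent radical of $H$ in
either copy of $G$ is unipotent and normalized by a Zariski dense subgroup, so
it is trivial. Thus $U$ is the unipotent radical, and $H=R\ltimes U$ with $R$
reductive. By complete reducibility, $R$ fixes a point $p$ of the affine space
$V\times V$. So $p+U$ is $H$-invariant.

Its first projection is a $\phi_1$-invariant affine subspace. This is not a
point, so by irreducibility it is all of $V$. Irreducibility also shows that
$U\cap(V\oplus0)$ is $V\oplus0$ or $0$. In the first case we are done. In the
second, $U$ injects into the second factor and surjects onto the first, so both
projections are bijective. Then $p+U$ is the graph of an affine conjugacy.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $F$ vanishes on $H^\circ$, then $\phi_1$ and $\phi_2$ are conjugate in
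$\operatorname{GL}(V)\ltimes V$. In the Lorentzian case they are conjugate by
an isometry.
\end{lemma}

\begin{proof}
Both linear projections of the irreducible variety $H^\circ$ are Zariski dense
in $G$. So $\delta(g_1)\delta(g_2)\ne0$ at some point
$((g_1,v_1),(g_2,v_2))$ of $H^\circ$. If $V\oplus0\subset H^\circ$, we may vary
$v_1$ freely. Each branch of $(g_1,v_1)$ is a nonconstant polynomial in $v_1$,
so $F\neq0$ for generic $v_1$, contrary to hypothesis. By
Lemma~\ref{lem:dichotomy}, $\phi_2=\psi\phi_1\psi^{-1}$ for an affine map
$\psi$.

In the Lorentzian case, $\LL(\psi)$ normalizes $\SO(2,1)$, so it multiplies
$\B$ by a constant $c$. Let $H_1$ be the Zariski closure of $\phi_1(\G)$. Then
$H^\circ=\{(\gamma,\psi\gamma\psi^{-1}):\gamma\in H_1^\circ\}$.
Lemma~\ref{lem:dichotomy}, applied to $(\phi_1,\LL\phi_1)$, gives
$V\subset H_1^\circ$. So $Q(\gamma)$ is defined and nonzero for some
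$\gamma\in H_1^\circ$. Since $Q(\psi\gamma\psi^{-1})=cQ(\gamma)$, the vanishing
of $F$ forces $c=1$.
\end{proof}

We use the following theorem of Abels--Margulis--Soifer~\cite{AMS}. A Zariski
dense subgroup of a Zariski-connected semisimple real algebraic group $J$
contains a finite set $\Sigma$ such that, for every $x\in J$, some element of
$\Sigma x$ is loxodromic.

\begin{proof}[Proof of Theorems~\ref{thm:Main} and~\ref{thm:General}]
Let $P$ be the set of pairs, of the kind considered in the theorem, that are
not conjugate in the stated sense. It is $\mathcal G$-invariant and has
dimension at most $2nD$; we may assume it is nonempty. Let $\Omega$ consist of
the nontrivial elements that are loxodromic under the prescribed
homomorphisms.

Take finitely many pairs in $P$. Form the product of these pairs and of the
prescribed homomorphisms. Let $\widehat H$ be the identity component of the
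Zariski closure of its image, and let $\G'$ be the preimage of $\widehat H$.
Then $\G'$ has finite index in $\G$ and dense image in $\widehat H$. The
projection of $\widehat H$ to the group $H^\circ$ of each pair is Zariski
dense. By Lemma~\ref{lem:nonzero} and the irreducibility of $\widehat H$, the
polynomials $F$ of all the pairs are nonzero on a common nonempty Zariski open
subset of $\widehat H$.

Let $J$ be the Zariski closure of the linear part of $\widehat H$. It is
connected and maps densely to each copy of $G$. Its radical has trivial image
in each copy, so $J$ is semisimple. Let $\Omega'\subset\G'$ be the set of
elements that are loxodromic in $J$. They are loxodromic in each copy of $G$,
so $\Omega'\subset\Omega$. By~\cite{AMS}, finitely many translates of $\Omega'$
cover $\G'$. As $\widehat H$ is irreducible, the image of $\Omega'$ is Zariski
dense in it. Hence one element of $\Omega'$ separates all the chosen pairs.

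Proposition~\ref{prop:cut} now gives $W\subset\Omega$ with $|W|\le2nD-2D$. A
pair whose invariants agree on $W$, in the sense of either theorem, is
separated by no element of $W$. So it does not lie in $P$.
\end{proof}

\section{Step three: Twisting simple curves}\label{sec:three}

In this section, subscripts $1$ and $2$ on $\alpha,t,\dot t$ refer to two affine
deformations $\phi_1,\phi_2$ of $S$. The Dehn twist about $a$ is $T_a$.

\subsection{Traces along a twist}

\begin{lemma}\label{lem:twist}
Let $a,b$ be essential simple closed curves with intersection number $m\ge1$.
Fix an affine deformation, and let $\Lambda=\lambda(1+\eps\alpha(a))$ be the
eigenvalue of $a$. There are $C_j=c_j+\eps\dot c_j$ such that
\[
\tau(T_a^nb)=\sum_{j=0}^mC_j\Lambda^{(m-2j)n}\qquad(n\in\Z).
\]
All $c_j$ are positive, and $c_0c_1>1$ if $m=1$.
\end{lemma}

\begin{proof}
Represent $b$ by $\beta\in\pi_1(S)$, translating upwards along the imaginary
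axis of the upper half-plane. Take $m+1$ consecutive lifts of the geodesic $a$
crossing this axis, so that the last is the image of the first under $\beta$.
Call their endpoints $x_j<0<y_j$. Since $a$ is simple, $x_{j+1}<x_j$ and
$y_{j+1}>y_j$. Let $a_j$ be the conjugate of $a^{\pm1}$ translating along the
$j$th lift towards $y_j$. Then $T_a^nb$ is represented by
$a_1^n\cdots a_m^n\beta$, up to replacing $n$ by $-n$, which does not affect
the statement.

Up to sign, the image of $a_j^n$ is $\Lambda^nP_j+\Lambda^{-n}P_j'$, where
$P_j,P_j'$ are its eigenprojections over $\R[\eps]$. Expanding the product
gives a trace of the stated form. To find the real parts $c_j$, put
\[
A=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\qquad
h_j=\frac1{\sqrt{y_j-x_j}}\begin{bmatrix}y_j&x_j\\1&1\end{bmatrix}.
\]
Using linear parts of positive trace, $a_j=h_jAh_j^{-1}$ and
$\beta h_1=h_{m+1}$. The real part of the trace is therefore
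$\tr\prod_{j=1}^m(A^nh_j^{-1}h_{j+1})$. The matrix $h_j^{-1}h_{j+1}$ is a
positive multiple of
\[
\begin{bmatrix}y_{j+1}-x_j&x_{j+1}-x_j\\ y_j-y_{j+1}&y_j-x_{j+1}\end{bmatrix}.
\]
Conjugation by $\diag(1,-1)$ fixes $A$ and makes all four entries positive.
Hence every $c_j$ is positive. If $m=1$, then $c_0,c_1$ are the diagonal entries
of a positive matrix of determinant one, so $c_0c_1>1$.
\end{proof}

An {\em exponential polynomial} will mean a finite real linear combination of
the functions $n\mapsto n^i\mu^n$ on $\Z$, with $i\geq0$ and $\mu>0$. Looking at
the dominant term as $n\to\pm\infty$ shows that these functions are linearly
independent, and that a nonzero exponential polynomial has finitely many zeros.

\begin{lemma}\label{lem:compare}
With $a,b$ as above, suppose $|\alpha_1|=|\alpha_2|$ on $T_a^nb$ for all $n$.
Then $|\alpha_1(a)|=|\alpha_2(a)|$. If this number is not zero, then
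$t_1(a)=t_2(a)$.
\end{lemma}

\begin{proof}
For either deformation, Lemma~\ref{lem:twist} gives, along $T_a^nb$,
\[
t=\sum c_j\lambda^{(m-2j)n},\qquad
\dot t=n\,\alpha(a)\,s+\sum\dot c_j\lambda^{(m-2j)n},
\]
where $s=\sum(m-2j)c_j\lambda^{(m-2j)n}$. By~\eqref{eq:alpha}, the function
\begin{equation}\label{eq:Delta}
\Delta=\dot t_1^{\,2}(t_2^2-4)-\dot t_2^{\,2}(t_1^2-4)
\end{equation}
vanishes for all $n$. The terms containing $n^2$ must cancel among themselves.
Thus
\[
\alpha_1(a)^2R_1(n)=\alpha_2(a)^2R_2(n),\qquad\text{where } R=\frac{s^2}{t^2-4}.
\]
As $n\to+\infty$, we have $R=m^2(1-\kappa\lambda^{-2n}+O(\lambda^{-4n}))$, with
\[
\kappa=\frac{4(c_0c_1-1)}{c_0^2}\quad(m=1),\qquad
\kappa=\frac{4c_1}{mc_0}\quad(m\ge2).
\]
In both cases $\kappa>0$. The limit gives $\alpha_1(a)^2=\alpha_2(a)^2$. If this
is not zero, then $R_1=R_2$, and the rate of convergence gives
$\lambda_1=\lambda_2$.
\end{proof}

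Let $\OO$ be the orbit of an essential simple closed curve under the group
generated by Dehn twists. Let $\mathcal R$ be the algebra of real functions on
$\OO$ generated by the functions $t$ and $\dot t$ of all affine deformations
of $S$.

\begin{lemma}\label{lem:domain}
The algebra $\mathcal R$ has no zero divisors.
\end{lemma}

\begin{proof}
Let $p,p'\in\mathcal R$ satisfy $p(b)\ne0$ and $p'(hb)\ne0$, where $h$ is a
product of $j$ powers of Dehn twists. We show by induction on $j$ that
$pp'\ne0$. The case $j=0$ is clear. Otherwise write $h=T_a^{\,i}h'$, where $h'$
is a product of $j-1$ such powers. By Lemma~\ref{lem:twist}, $p(T_a^nb)$ and
$p'(T_a^nh'b)$ are exponential polynomials in $n$. Neither is identically zero,
so both are nonzero for some $n$. The curves $T_a^nb$ and $T_a^nh'b$ differ by
$T_a^nh'T_a^{-n}$, which is again a product of $j-1$ powers of twists.
\end{proof}

\subsection{Recovering the deformation}

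Assume here that $(g,r)\ne(0,3),(0,4),(1,2)$.

\begin{lemma}\label{lem:boundary}
If two affine deformations have the same $\tau$ on all essential simple closed
curves, they have the same $\tau$ on each boundary component $c$.
\end{lemma}

\begin{proof}
For $(g,r)=(1,1)$, use~\eqref{eq:torus}. In the other cases with $r\ge1$, cutting
$S$ along $g$ curves gives a sphere with $2g+r\ge5$ holes. Let $a,b$ be two holes
other than $c$. Infinitely many isotopy classes of essential simple curves $d$
bound a four-holed sphere together with $a,b,c$. For each of them,
\eqref{eq:flip} expresses $\tau(a)\tau(b)+\tau(c)\tau(d)$ through traces of
essential simple curves. The length spectrum is discrete with finite
multiplicities, so two such curves have $t(d)\ne t(d')$. Subtract the two
expressions and divide by the unit $\tau(d)-\tau(d')$ to obtain $\tau(c)$.
\end{proof}

\begin{lemma}\label{lem:classical}
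If $t_1=t_2$ on $\OO$, the linear parts of $\phi_1$ and $\phi_2$ are conjugate.
An affine deformation $\phi$ with $\dot t=0$ on $\OO$ is radiant.
\end{lemma}

\begin{proof}
Each essential simple curve $a$ crosses some $b\in\OO$. Indeed, take any
$b_0\in\OO$ and twist it many times about a curve crossing both $a$ and $b_0$.
By Lemma~\ref{lem:twist}, the growth rate of $t(T_a^nb)$ determines $t(a)$. So
in the first statement $t_1=t_2$ on all essential simple curves.
Lemma~\ref{lem:boundary}, applied to the linear parts, extends this to the
boundary, and the linear parts are conjugate.

For the second statement, apply Lemma~\ref{lem:compare} and then
Lemma~\ref{lem:boundary} to $\phi$ and $\LL\phi$. We get $\dot t=0$ on all simple
closed curves, hence on all of $\pi_1(S)$. So $Q\circ\phi$ vanishes wherever it
is defined. If $\phi$ were non-radiant, Theorem~\ref{thm:Main} would make it
conjugate to the radiant action $\LL\phi$.
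\end{proof}

\begin{prop}\label{prop:orbit}{\em [One orbit suffices]}~
If $\phi_1$ is non-radiant and $|\alpha_1|=|\alpha_2|$ on $\OO$, then $\phi_1$
and $\phi_2$ are conjugate by an isometry.
\end{prop}

\begin{proof}
Each $a\in\OO$ crosses some $b\in\OO$, so Lemma~\ref{lem:compare} gives
$\dot t_1\cdot(t_1-t_2)=0$ in $\mathcal R$. The first factor is nonzero by
Lemma~\ref{lem:classical}, so $t_1=t_2$ by Lemma~\ref{lem:domain}. After
conjugating by an isometry, we may assume that the linear parts are equal.

Now $(\dot t_1-\dot t_2)(\dot t_1+\dot t_2)=0$ in $\mathcal R$, so
$\dot t_1=\pm\dot t_2$ with one sign on all of $\OO$. Let $u_1,u_2$ be the
cocycles of translational parts. By Lemma~\ref{lem:classical}, the deformation
with cocycle $u_1\mp u_2$ is radiant, so this cocycle is a coboundary. Hence a
map $x\mapsto\pm x+v$ conjugates $\phi_1$ to $\phi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Simple}, first part]
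The set of affine deformations of $S$ has dimension $2k+6$. If $r>0$, this is
six times the rank of the free group $\pi_1(S)$. If $r=0$, the set is a manifold
of that dimension, and it is semialgebraic because it is a union of connected
components of the representation variety.

Let $P$ be the set of admissible pairs of affine deformations that are not
conjugate by an isometry. It has dimension at most $4k+12$. A curve in $\OO$
separates a pair exactly when the function $\Delta$ of~\eqref{eq:Delta} is
nonzero on it. By Proposition~\ref{prop:orbit}, each pair in $P$ has
$\Delta\ne0$ in $\mathcal R$. By Lemma~\ref{lem:domain}, any finitely many pairs
are separated by a single curve of $\OO$. Proposition~\ref{prop:cut} gives the
required set of at most $4k$ curves.
\end{proof}

\subsection{The three exceptions}

\begin{proof}[Proof of Theorem~\ref{thm:Simple}, second part]
It is enough to find a diffeomorphism $\sigma$ between open subsets of $\Fr$
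that preserves the length of every essential simple curve, and acts on the
vector of boundary lengths by a linear reflection. Indeed, choose $X$ whose
boundary length vector is not fixed by the reflection. Choose $0\neq v\in T_X\Fr$
so that the derivative of this vector along $v$ is fixed; this is one linear
condition. Since $\alpha=\frac12d\ell$, the deformations $(X,v)$ and
$(\sigma X,d\sigma(v))$ have the same invariant on every simple closed curve.
Their linear parts are not conjugate.

For $(0,3)$, let $\sigma$ exchange two boundary lengths. For $(1,2)$, use the
hyperelliptic involution, which exchanges the two boundary components and
preserves every essential simple curve up to isotopy~\cite{L2}.

For $(0,4)$, we use the Okamoto symmetry of the sixth Painlev\'e equation
(see~\cite{Bo}). The seven traces in~\eqref{eq:cubic} embed $\Fr$ as an open
subset of the positive part of that hypersurface~\cite{Go,L1}. Write
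\begin{align*}
a&=2\cosh(p_1+p_2),&b&=2\cosh(p_1-p_2),\\
c&=2\cosh(p_3+p_4),&d&=2\cosh(p_3-p_4),
\end{align*}
where the four arguments are half the boundary lengths. Then
\begin{align*}
ab+cd&=2\sum_i\cosh2p_i,\\
a^2+b^2+c^2+d^2+abcd&=8+4\sum_{i<j}\cosh2p_i\cosh2p_j .
\end{align*}
Also $ac+bd$ and $ad+bc$ are the sums of $e^{\pm p_1\pm p_2\pm p_3\pm p_4}$ with
an even and an odd number of minus signs, respectively. All four expressions are
symmetric in the $p_i$. So the map $\sigma$ that exchanges $p_1$ and $p_3$ and
fixes $x,y,z$ preserves~\eqref{eq:cubic}. It fixes any point of $\Fr$ with four
equal boundary lengths, so it maps a neighborhood of that point into $\Fr$.
Every essential simple curve is reached from $x,y,z$ by iterating~\eqref{eq:flip}
and its two analogues. Hence $\sigma$ preserves its length.
\end{proof}

\section{Step four: Counting the invariants}\label{sec:four}

\subsection{The lower bound}

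We use two results on immersions. By Hirsch~\cite{Hi}, a manifold of dimension
less than $q$ whose tangent bundle embeds in the trivial bundle of rank $q$
immerses in $\R^q$. By Davis~\cite{Da}, if $m\geq1$ has $\nu(m)$ ones in its
binary expansion, then $\RP^{2(m+\nu(m)-1)}$ does not immerse in
$\R^{4m-2\nu(m)}$.

\begin{proof}[Proof of Theorem~\ref{thm:Count}, lower bound]
Suppose that $N$ curves suffice, and let $A_X:T_X\Fr\to\R^N$ be the linear map
given by their invariants. For $X\in K$ it is injective, since otherwise some
$v\neq0$ and $2v$ would not be distinguished. For distinct $X,X'\in K$, the
images of $A_X$ and $A_{X'}$ meet only at $0$. We use only these two properties,
which also hold for the sets in Theorems~\ref{thm:Main} and~\ref{thm:Simple}.

Take coordinates centered at an interior point of $K$. For a suitable splitting
of $\R^N$ and small $X$, the image of $A_X$ is the graph of a linear map
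$B_X:\R^k\to\R^{N-k}$, continuous in $X$. For $X$ on a small sphere about $0$,
the map $B_X-B_{-X}$ is injective, and it is odd in $X$. Let $\xi$ be the
tautological line bundle over $\RP^{k-1}$. We have embedded $k\xi$ in the
trivial bundle of rank $N-k$. In particular $N\ge2k$.

If $N=2k$, then $k\xi$ is trivial. Its Stiefel--Whitney class $(1+w)^k$ is then
$1$ in $\mathbb F_2[w]/(w^k)$, so $k$ is a power of two. But $3$ divides $k$.
Hence $N\ge2k+1$.

Since $k\xi\cong T\RP^{k-1}\oplus\R$, Hirsch's theorem immerses $\RP^{k-1}$ in
$\R^{N-k}$. Put $e=\lceil\log_2k\rceil$ and $m=\lfloor(k-1)/2\rfloor-e+1$, so
that $m\ge k/2-e$. If $m\le0$, then $3k-6e\le0$ and there is nothing more to
prove. Otherwise $\nu(m)\le e$, so $2(m+\nu(m)-1)\le k-1$. Davis's theorem gives
$N-k>4m-2e\ge2k-6e$.
\end{proof}

\subsection{Density of length functions}

Use Fenchel--Nielsen coordinates $x=(x_1,\dots,x_k)$ on $\Fr$, with $x_1$ the
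length of a curve. For the upper bound we may enlarge $K$, so assume that it is
a closed box in these coordinates. Give $C^2(K)$ a Banach algebra norm.

Let $a_0,\dots,a_s\in\pi_1(S)$ be pairwise non-commuting, so that their $2s+2$
fixed points at infinity are distinct for every $X$. Any finite list of
nontrivial conjugacy classes has such representatives. Put
$y_i=e^{-\ell_{a_i}}$. Let $P_i,P_i'$ be the attracting and repelling
eigenprojections of $a_i$ on $\R^2$, and set
\[
p(z_0,\dots,z_s)=\tr\prod_{i=0}^s(P_i+z_iP_i').
\]
The coefficients of $p$ are smooth functions on $\Fr$. The constant term is
nowhere zero, because the fixed points are distinct. We have
$a_i^n=\pm y_i^{-n/2}(P_i+y_i^nP_i')$. Hence, when all $n_i$ are large,
\begin{equation}\label{eq:product}
\ell_{a_0^{n_0}\cdots a_s^{n_s}}-\sum_in_i\ell_{a_i}
=2\log\frac{|p(z)|+\sqrt{p(z)^2-4z_0\cdots z_s}}{2},
\qquad z_i=y_i^{n_i},
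\end{equation}
on $K$. The right side is smooth in $(X,z)$ near $K\times\{0\}$, and $y_i^n\to0$
in $C^2(K)$ as $n\to\infty$.

\begin{lemma}\label{lem:mixed}
The coefficient of $z_1\cdots z_s$ in the Taylor series of
$\log|p(0,z_1,\dots,z_s)|$ is nowhere zero on $\Fr$.
\end{lemma}

\begin{proof}
Fix $X$ and put $M_i=P_i+z_iP_i'$. Write $P_0=e\otimes\eta$ with a vector $e$ and
a covector $\eta$, so that $p=\eta(M_1\cdots M_se)$ at $z_0=0$. Let $u_i$ be a
projective coordinate on $\RP^1$ with its zero at the attracting fixed point of
$a_i$ and its pole at the repelling one. Then $u_i(M_iw)=z_iu_i(w)$. Since $\eta$
kills neither eigenvector of $a_1$,
\[
\frac{\partial}{\partial z_1}\Big|_{z_1=0}\log|\eta(M_1w)|
=\frac{\eta(P_1'w)}{\eta(P_1w)}=b_1u_1(w),\qquad b_1\ne0 .
\]
Next, $u_i$ is a M\"obius function of $u_{i+1}$ that is finite at $u_{i+1}=0$.
Its derivative $b_{i+1}$ there is nonzero, and
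\[
\frac{\partial}{\partial z_{i+1}}\Big|_{z_{i+1}=0}u_i(M_{i+1}w)=b_{i+1}u_{i+1}(w).
\]
So the coefficient is $b_1\cdots b_s\,u_s(e)$. It is nonzero because $e$ is not
an eigenvector of $a_s$.
\end{proof}

\begin{prop}\label{prop:dense}{\em [Length functions span]}~
The linear span of the length functions of closed curves is dense in $C^2(K)$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the closure of the span. Choose the $a_i$ so that
$Y=(y_1,\dots,y_s)$ embeds $\Fr$ in $(0,1)^s$. Expand
\[
\log|p(0,z_1,\dots,z_s)|=\sum_\mu c_\mu z^\mu .
\]
The logarithmic series in the Banach algebra $C^2(K)$ gives
$\|c_\mu\|\le C^{1+|\mu|}$ for some $C$.

Let $n_0\to\infty$ in~\eqref{eq:product}. For some $n_*$ and all
$n_1,\dots,n_s\ge n_*$, we find that $\log|p(0,y_1^{n_1},\dots,y_s^{n_s})|$ lies
in $\mathcal A$. Further limits allow us to replace any of the $y_i^{n_i}$
by $0$. Write $\mathbf 1=(1,\dots,1)$. Inclusion--exclusion gives, for $n_*$ large,
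\begin{equation}\label{eq:inA}
\sum_{\mu\ge\mathbf 1}c_\mu\,y_1^{\mu_1n_1}\cdots y_s^{\mu_sn_s}\in\mathcal A
\qquad(n_1,\dots,n_s\ge n_*).
\end{equation}

Suppose that a nonzero continuous functional $\Theta$ on $C^2(K)$ annihilates
$\mathcal A$. Smooth functions are dense in $C^2(K)$, so $\Theta$ defines a
nonzero distribution on $\Fr$, supported in $K$. Put
$Y_\mu=(y_1^{\mu_1},\dots,y_s^{\mu_s})$ and $y^\mu=\prod_{i=1}^s y_i^{\mu_i}$.
For $h\in C^2([0,1]^s)$, define
\[
\Xi(h)=\sum_{\mu\ge\mathbf 1}\Theta\bigl(c_\mu\,y^{n_*\mu}\,(h\circ Y_\mu)\bigr).
\]
We have $\|h\circ Y_\mu\|\le C'|\mu|^2\|h\|$, and we may take $n_*$ so large that
$\|y_i^{n_*}\|\le1/(2C)$ for all $i$. So $\Xi$ is a continuous functional.
By~\eqref{eq:inA} it annihilates every monomial. Polynomials are dense, so
$\Xi=0$.

Let $X_0$ maximize $y^{\mathbf 1}$ on $\supp\Theta$, with maximum value $\rho$.
Let $\theta<1$ bound all the $y_i$ on $K$. If $\mu\ge\mathbf 1$ and
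$\mu\ne\mathbf 1$, then $y^\mu\le\theta\rho$ on $\supp\Theta$. So if $h$ is smooth
with support in $\{z_1\cdots z_s>\theta\rho\}$, only the term $\mu=\mathbf 1$
contributes to $\Xi(h)$, and
\[
\Theta\bigl(c_{\mathbf 1}\,y^{n_*\mathbf 1}\,(h\circ Y)\bigr)=0 .
\]
The map $Y$ is an embedding, and $c_{\mathbf 1}$ is nowhere zero by
Lemma~\ref{lem:mixed}. Hence every smooth function supported close enough to
$X_0$ agrees on $K$ with a function of this form. This contradicts
$X_0\in\supp\Theta$. The Hahn--Banach theorem gives $\mathcal A=C^2(K)$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:Count}, upper bound]
Call a $C^2$ map $\Psi:K\to\R^{3k-1}$ {\em good} if there is $c>0$ such that
\[
|d\Psi_x(v)-d\Psi_{x'}(v')|\ge c\,\bigl(|x-x'|\,|v|+|v-v'|\bigr)
\]
for all $x,x'\in K$ and $v,v'\in\R^k$. For a good map,
$(x,v)\mapsto d\Psi_x(v)$ is injective on $\{v\ne0\}$. So we need a good map whose
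components are length functions.

Goodness is preserved by invertible linear maps of the target. It is also an open
condition in $C^2$. Indeed, $K$ is convex, so for any $\Psi$ the left side is at
most a constant times $\|\Psi\|(|x-x'|\,|v|+|v-v'|)$.

Regard vectors in $\R^k$ as polynomials of degree less than $k$, and write
$x*v\in\R^{2k-1}$ for their product. There are no zero divisors, so
$|x*v|\ge c_0|x|\,|v|$ for some $c_0>0$. The map $\Phi(x)=(x,x*x)$ satisfies
\[
d\Phi_x(v)-d\Phi_{x'}(v')=\bigl(v-v',\ 2(x-x')*v+2x'*(v-v')\bigr).
\]
Since $x'$ is bounded, $\Phi$ is good.

Its first component $x_1$ is a length function $\ell_{a_0}$. By
Proposition~\ref{prop:dense}, we can perturb the other components to obtain a
good map whose components are linear combinations of finitely many lengths
$\ell_{a_0},\dots,\ell_{a_s}$. Add a small positive multiple of
$\sum_i\ell_{a_i}$ to the first component. Then add a large multiple of the new
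first component to each of the others. The map is still good, and each component
now has the form $\sum_im_i\ell_{a_i}$ with all $m_i>0$.

Choose the representatives $a_i$ pairwise non-commuting. By~\eqref{eq:product},
\[
\frac1q\,\ell_{a_0^{\lfloor qm_0\rfloor}\cdots a_s^{\lfloor qm_s\rfloor}}
\longrightarrow\sum_im_i\ell_{a_i}\quad\text{in }C^2(K)\text{ as }q\to\infty .
\]
For large $q$, this gives one closed curve for each of the $3k-1$ components, and
their length functions form a good map.
\end{proof}

\end{document}
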